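\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\calU}{\mathcal U}
\newcommand{\calE}{\mathcal E}
\newcommand{\calT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Pathwise blow-up for the 2D stochastic Navier--Stokes equations]{Pathwise blow-up and lack of strong completeness for the two-dimensional stochastic Navier--Stokes equations}
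\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-dimensional Navier--Stokes equations with globally Lipschitz multiplicative noise have a global solution for each initial value almost surely. We prove that they need not generate a stochastic flow. On the torus, in the usual setting of mean-zero velocities, we construct a smooth diffusion coefficient which depends on four Fourier modes, grows sublinearly and has an arbitrarily small Lipschitz constant. With this coefficient and a single Brownian motion, for every viscosity and every smooth force, there are almost surely smooth initial values whose kinetic energy becomes infinite in an arbitrarily short time. At no positive time does the solution have a modification that is continuous in the initial value. If the mean velocity is allowed to vary, the same happens for an explicit linear diffusion coefficient of rank one.
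\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\T^2=(\R/2\pi\mathbb Z)^2$, let $\HH^k$ be the space of divergence-free vector fields on $\T^2$ of Sobolev class $H^k$, and let $\HH=\HH^0$ and $\HH^\infty=\bigcap_k\HH^k$. A subscript $0$ denotes the subspace of fields with mean zero. Let $\nu>0$, $f\in\HH_0^\infty$, let $W$ be a one-dimensional standard Brownian motion on a filtered probability space $(\Omega,\mathcal F,\P,(\mathcal F_t)_{t\ge0})$, and let $\sigma\colon\HH\to\HH$ be globally Lipschitz continuous. Write $P$ for the Leray projection. For every $\xi\in\HH$ the It\^o equation
\begin{equation}\label{eq:SNS}
 du_t=\big[\nu\Delta u_t-P(u_t\cdot\nabla u_t)+f\big]\,dt+\sigma(u_t)\,dW_t,\qquad u_0=\xi,
\end{equation}
has a unique global solution $u^\xi$; see, e.g., \cite{CM,LR}.

The solution $u^\xi$ is defined up to a null set that depends on $\xi$. Equation \eqref{eq:SNS} is \emph{strongly complete} if the solutions can be modified so that $(t,\xi)\mapsto u^\xi_t$ is almost surely continuous. Random attractors, invariant manifolds and the other objects of the theory of random dynamical systems require at least that $\xi\mapsto u_T^\xi$ has a continuous modification for every $T>0$. This is known when the noise has a special structure: for additive noise and for $\sigma(u)=cu$ (Crauel \& Flandoli \cite{CF}; see also \cite{GLS}), and for transport noise (Hofmanov\'a, Leahy \& Nilssen \cite{HLN}). To our knowledge the question has remained open for general Lipschitz continuous $\sigma$, where mean attractors \cite{Wa} or Wong--Zakai approximations \cite{GLW} are studied instead.

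The difficulty is the combination of a quadratic drift with an unbounded diffusion coefficient. Cox, Hutzenthaler \& Jentzen \cite{CHJ} derive local Lipschitz continuity in the initial value, and from it strong completeness, from exponential moments. For the Lorenz and Burgers equations their method needs $\sigma$ to be bounded, and in \cite[Section~4.4]{CHJ} they ask, for the Lorenz equation, whether global Lipschitz continuity is enough. We show that for the Navier--Stokes equations it is not, because solutions blow up.

To speak of all initial values at once we use \emph{pathwise solutions} in the sense of Doss \cite{Do} and Sussmann \cite{Su}; see Section~\ref{sec:path}. For the coefficients considered below, outside one null set, every $\xi\in\HH^1$ has a unique pathwise solution $\bar u^\xi$ up to a lifetime $T^*(\xi)$. For each fixed smooth $\xi$ it agrees almost surely with $u^\xi$. Let $\Pi$ be the projection onto the four Fourier modes with wave number $1$, and let $\|\cdot\|$ be the $L^2$-norm.

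\begin{theorem}\label{thm:main}
Let $\theta\in(\frac34,1)$ and $\eps>0$. There exists $\sigma\colon\HH\to\HH_0^\infty$ such that
\begin{enumerate}[(a)]
\item $\sigma(u)=\sigma(\Pi u)$ for all $u$, and $\sigma(u)=0$ if $\|u\|\le1/\eps$,
\item for every $k\in\N$ the map $\sigma\colon\HH\to\HH^k$ is smooth and globally Lipschitz continuous, and $\|\sigma(u)\|_{H^k}\le C_k\|u\|^\theta$,
\item the Lipschitz constant of $\sigma\colon\HH\to\HH^1$ is at most $\eps$,
\end{enumerate}
and such that for all $\nu,T,\eta>0$ and $f\in\HH_0^\infty$ there is a compact line segment $J\subseteq\HH^\infty_0$ with the following properties.
\begin{enumerate}[(i)]
\item On an event of probability at least $1-\eta$ there is $\xi\in J$ with
\[
 T^*(\xi)<T\qquad\text{and}\qquad\lim_{t\nearrow T^*(\xi)}\|\bar u^\xi_t\|=\infty .
\]
\item For every countable dense set $J_0\subseteq J$ the It\^o solutions satisfy
\[
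 \P\Big[\sup_{\xi\in J_0}\|u_T^\xi\|=\infty\Big]\ge1-\eta .
\]
\end{enumerate}
\end{theorem}

Statement (ii) involves only countably many ordinary adapted solutions, so it does not depend on any notion of pathwise solution. The blow-up cannot be seen from any single initial value. Indeed, if $f=0$ and $\eps^2\le\nu$, then It\^o's formula gives $\E\|u_t^\xi\|^2\le e^{-\nu t}\|\xi\|^2$ for all $\xi\in\HH_0$.

If the noise may act on the mean velocity, then a linear example exists.

\begin{theorem}\label{thm:linear}
Let $\nu>0$, $\kappa\in\R\setminus\{0\}$, $f=0$ and
\begin{equation}\label{eq:linsigma}
 \sigma(u)=\kappa\Big(\frac1{2\pi^2}\int_{\T^2}u_2(x)\sin x_1\,dx\Big)\begin{pmatrix}1\\ \cos x_1\end{pmatrix}.
\end{equation}
For all $T,\eta>0$ there is a compact smooth arc $J$ in a three-dimensional space of trigonometric polynomials for which (i) and (ii) of Theorem~\ref{thm:main} hold.
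\end{theorem}

The operator \eqref{eq:linsigma} has square zero, so in Theorem~\ref{thm:linear} the It\^o and Stratonovich equations coincide. We do not know whether the exponent $\frac34$ in Theorem~\ref{thm:main} is optimal, or whether a linear example exists in $\HH_0$. Domains with boundary are not treated.

The proof of Theorem~\ref{thm:main} builds an accelerator of Fermi--Ulam type \cite{Ul} inside the equation. The vorticity $e=\cos x_1+3\cos x_2$ is a steady Euler flow. We find a smooth function $g$ such that, for $|b|$ much smaller than $R$, the pattern $Re+bg$ travels horizontally with speed close to $|b|$. The noise acts only when the position of the pattern lies in one of two thin walls. There a positive increment of $W$ reverses $b$ and increases $R$. For a fixed initial value these increments are unbiased. However, a connected family of solutions whose speeds fill an interval reaches the wall over a long span of time, and some of its members arrive just when $W$ has a prescribed shape. Among them is a connected subfamily which gains energy and whose outgoing speeds again fill an interval. The flight times are summable, and nested intervals give an exploding solution.

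This motion does not take place in an invariant space of finitely many Fourier modes. In fact, mean-zero Euler flows supported on finitely many modes are stationary (Elgindi, Hu \& \v Sver\'ak \cite{EHS}). The main analytic task is therefore to control the infinite-dimensional remainder through infinitely many reflections, while the Reynolds number tends to infinity. The selected initial value depends on the future of $W$, so martingale estimates are not available. Proposition~\ref{prop:stab} provides a pathwise estimate.

Several parts of the argument have predecessors. Our stability functional follows Arnold's energy--Casimir method. Wirosoetisno \& Shepherd \cite{WS} and Elgindi \cite{El} use higher Casimirs to separate the first eigenstates on the torus, and our second conserved quantity is a periodic version of the pseudomomentum of Killworth \& McIntyre \cite{KM}. The repeated selection of favourable points in the image of a connected set appears in Cranston, Scheutzow \& Steinsaltz \cite{CSS}. The proof of Theorem~\ref{thm:linear} is different and uses shooting in the manner of Wa\.zewski \cite{Waz}.

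Complete equations in finite dimensions that are not strongly complete were found by Elworthy \cite{Elw}, Li \& Scheutzow \cite{LS} and Leimbach \& Scheutzow \cite{LeS}; see \cite{Li,CHJ,LY} for sufficient conditions and \cite{HHJ} for loss of regularity in $L^p$. The closest work is that of Chemnitz, Engel \& Scheutzow \cite{CES}. They prove that shear makes exceptional solutions of a planar equation with additive noise explode, for angular velocities such as $r^5$. Shear plays the same part here, but it has to be found within the given quadratic nonlinearity. In infinite dimensions, linear equations with infinitely many Brownian motions may lack a flow (Skorohod \cite{Sk}; cf.\ \cite{Fl}). That obstruction disappears on finite-dimensional spaces of initial values, whereas ours is present on a line segment.

We record three consequences.

\begin{corollary}\label{cor}
In the situation of Theorem~\ref{thm:main} or Theorem~\ref{thm:linear} the following hold.
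\begin{enumerate}[(i)]
\item Almost surely, for every $T>0$ there is a smooth initial value whose pathwise solution has energy tending to infinity at a time less than $T$.
\item For no $T>0$ does $\xi\mapsto u_T^\xi$ have a modification that is continuous from $\HH^\infty$ to $\HH$, even if $\HH$ carries the weak topology. In particular, \eqref{eq:SNS} is not strongly complete and generates no continuous random dynamical system. For Theorem~\ref{thm:main} this remains true on $\HH_0^\infty$.
\item For all $T>0$, $p>1$ and $\alpha\in(\frac1p,1]$ the map $\xi\mapsto u_T^\xi\in L^p(\Omega;\HH)$ fails to be $\alpha$-H\"older continuous on a compact smooth arc in $\HH^\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (i), let $\eta\to0$ and then $T\to0$ in assertion (i) of the theorems. A modification as in (ii) would be bounded on the compact set $J$, contrary to assertion (ii) of the theorems. The same contradiction and the Kolmogorov--Chentsov theorem give (iii).
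\end{proof}

\subsection{Notation}
We write $\la\cdot,\cdot\ra$ for the inner product of $L^2(\T^2)$ and $L_0^2$ for the functions of mean zero. We set $\{a,b\}=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b$. The form $\la a,\{b,c\}\ra$ is antisymmetric in each pair of arguments. On $L^2_0$ let $\Lambda=(-\Delta)^{-1}$ and $M=I-\Lambda$. The kernel of $M$ is
\[
 E=\operatorname{span}\{\cos x_1,\sin x_1,\cos x_2,\sin x_2\},
\]
and $M\ge\frac12$ on $E^\perp$. The projection onto $E$ is also denoted by $\Pi$. Constants $C$ may change from line to line. We often use the following fact: if the range of a continuous real function on a compact interval contains $[\alpha,\beta]$, then some compact subinterval is mapped exactly onto $[\alpha,\beta]$.

\section{Pathwise solutions}\label{sec:path}

\subsection{Setting}\label{set:path}
Let $Q$ be the orthogonal projection of $\HH$ onto finitely many Fourier modes. Assume that $\sigma=\sigma\circ Q$ and that $\sigma\colon\HH\to\HH^k$ is smooth and globally Lipschitz continuous for every $k$. Put
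\[
 \mu(u)=\nu\Delta u-P(u\cdot\nabla u)+f,\qquad \mu^\circ(u)=\mu(u)-\tfrac12\sigma'(u)\sigma(u).
\]
Let $(S_r)_{r\in\R}$ be the flow of the vector field $\sigma$. Then $S_r(u)-u$ is a smooth function of $(r,Qu)$ with values in every $\HH^k$. We discard the null set on which $W$ is not locally H\"older continuous. A \emph{pathwise solution} with initial value $\xi$ is a function $\bar u_t=S_{W_t}(\hat u_t)$, where $\hat u$ is a mild solution of
\begin{equation}\label{eq:DS}
 \tfrac{d}{dt}\hat u_t=S_{-W_t}'\big(S_{W_t}(\hat u_t)\big)\,\mu^\circ\big(S_{W_t}(\hat u_t)\big),\qquad \hat u_0=\xi .
\end{equation}

\subsection{The local flow}

\begin{lemma}[Local flow]\label{lem:local}
Assume the setting in Section~\ref{set:path}. For every path of $W$ and every $\xi\in\HH^1$ there is a unique maximal pathwise solution $\bar u^\xi\in C([0,T^*(\xi)),\HH^1)$, and the following hold.
\begin{enumerate}[(i)]
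\item If $T^*(\xi)<\infty$, then $\bar u^\xi$ is unbounded in $\HH^1$.
\item The set $\{(t,\xi)\colon t<T^*(\xi)\}$ is open in $[0,\infty)\times\HH^1$, and $\bar u$ is continuous on it.
\item If $\xi\in\HH^\infty$ and $c\in\R$, then $t\mapsto S_{c-W_t}(\bar u^\xi_t)$ is $C^1$ in every $\HH^k$, with derivative $S'_{c-W_t}(\bar u^\xi_t)\mu^\circ(\bar u^\xi_t)$. If $\Psi$ is a $C^1$ map on an open subset of some $\HH^k$ with $\Psi'\sigma=0$, then $\Psi(\bar u^\xi_t)$ is $C^1$, with derivative $\Psi'(\bar u^\xi_t)\mu^\circ(\bar u^\xi_t)$, while the solution is in that subset.
\item For each $\xi\in\HH^\infty$, almost surely $\bar u^\xi=u^\xi$ on $[0,T^*(\xi))$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The right-hand side of \eqref{eq:DS} equals $\nu\Delta\hat u_t+\mathcal N(W_t,\hat u_t)$, where $\mathcal N(r,u)$ is the sum of $-P(S_ru\cdot\nabla S_ru)$ and terms with values in $\HH^\infty$. For every real $s\ge1$ the map $\mathcal N\colon\R\times\HH^s\to\HH^{s-3/2}$ is Lipschitz continuous on bounded sets. Existence, uniqueness, (i) and (ii) are thus the standard results for semilinear parabolic equations \cite[Theorems 3.3.3, 3.3.4 and 3.4.1]{He}.

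For smooth $\xi$, repeated use of the mild formula shows that $\hat u$ is continuous, and hence $C^1$, in every $\HH^k$. Since $S_{c-W_t}(\bar u_t)=S_c(\hat u_t)$, the first part of (iii) is the chain rule. For the second part, note that $\Psi(\bar u_t)=\Psi(S_{W_s-W_t}(\bar u_t))$ for $t$ near $s$, and differentiate at $t=s$.

The process $\hat u$ is adapted. By It\^o's formula $S_{W_t}(\hat u_t)$ solves \eqref{eq:SNS} up to its lifetime, and pathwise uniqueness gives (iv).
\end{proof}

\subsection{From blow-up to unboundedness at a fixed time}

\begin{lemma}\label{lem:fixed}
Assume the setting in Section~\ref{set:path}. Let $T>0$, let $J\subseteq\HH^\infty$ and let $J_0\subseteq J$ be countable and dense for the $H^1$-norm. Let $\mathcal V$ be a closed subspace of $\HH^1$ that contains all pathwise solutions starting in $J$. Let $O_n$, $n\in\N$, be open subsets of $\mathcal V$ such that
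\begin{equation}\label{eq:noreturn}
 \eps_n:=\sup_{\xi\in O_n\cap\HH^\infty}\P\Big[\inf_{t\le T}\|u_t^\xi\|<\sqrt n\Big]\longrightarrow0 .
\end{equation}
Let $\mathcal G$ be an event on which, for every $n$, some pathwise solution starting in $J$ visits $O_n$ before time $T$. Then $\sup_{\xi\in J_0}\|u_T^\xi\|=\infty$ almost surely on $\mathcal G$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:fixed}]
Fix $n$. By Lemma~\ref{lem:local}(ii)--(iv), almost surely on $\mathcal G$ there are $\xi\in J_0$ and a rational $t<T$ with $u_t^\xi\in O_n\cap\HH^\infty$. Take finitely many pairs $(\xi_j,t_j)\in J_0\times(\mathbb Q\cap[0,T))$, ordered so that $t_1\le t_2\le\dots$. Let $\mathcal G_j\in\mathcal F_{t_j}$ be the event that $j$ is the first index with $u^{\xi_j}_{t_j}\in O_n\cap\HH^\infty$. The Markov property gives
\[
 \P\big[\mathcal G_j\cap\{\|u_T^{\xi_j}\|<\sqrt n\}\big]\le\eps_n\P[\mathcal G_j].
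\]
Summing over $j$ and exhausting all pairs, we get $\P[\mathcal G\cap\{\sup_{J_0}\|u_T^\xi\|<\sqrt n\}]\le\eps_n$. Now let $n\to\infty$.
\end{proof}

\section{Stability analysis for travelling patterns}\label{sec:stab}

\subsection{Setting}\label{set:stab}
In Sections~\ref{sec:stab} and~\ref{sec:blow} we identify $u\in\HH_0^1$ with its vorticity $\omega=\curl u\in L^2_0$, so that $u=(\partial_2\Lambda\omega,-\partial_1\Lambda\omega)$. We keep the symbols $\mu,\mu^\circ,\sigma,S_r$. With $\phi=\curl f$,
\[
 \mu(\omega)=\nu\Delta\omega+\{\omega,M\omega\}+\phi .
\]
Let $e=\cos x_1+3\cos x_2$ and $e^\perp=3\cos x_1-\cos x_2$. The functions $e,e^\perp,\partial_1e,\partial_2e$ form an orthogonal basis of $E$.

\subsection{Two almost conserved quantities}
The function $q_1$ below is the linearised pseudomomentum. It exists because $e$ has streamlines that wind around the torus. The function $q_2$ is a linearised Casimir.

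\begin{lemma}\label{lem:q}
There are $q_1,q_2,\gamma_1,\gamma_2\in C^\infty(\T^2)$, with $q_1,q_2$ of mean zero, such that
\begin{enumerate}[(i)]
\item $\nabla q_1=(0,1)-\gamma_1\nabla e$ and $\nabla q_2=-\gamma_2\nabla e$, and in particular $\{e,q_1\}=\partial_1e$,
\item $\gamma_1e\nabla e$ and $\gamma_2e\nabla e$ are gradients of smooth functions on $\T^2$,
\item $q_1$ is odd in $x_2$ and orthogonal to $E$,
\item $q_2$ is even in $x_2$, $\la q_2,e\ra=0$ and $\la q_2,e^\perp\ra\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:q}]
Choose $G\in C^\infty(\R)$ with $G=0$ on $[1,\infty)$ and $G(s)+G(-s)=\pi$. For $x_2\in[-\pi,\pi]$ put
\[
 q_1=x_2-\sgn(x_2)G(e),\qquad\gamma_1=\sgn(x_2)G'(e).
\]
Near $x_2=0$ we have $e>1$, so $q_1=x_2$. Near $x_2=\pm\pi$ we have $e<-1$, so $q_1=x_2\mp\pi$. In both regions $\gamma_1=0$. Hence $q_1$ and $\gamma_1$ are smooth on $\T^2$ and satisfy (i). The function $sG'(s)$ is odd, so it has a primitive $G_1$ supported in $[-1,1]$, and $\gamma_1e\nabla e=\nabla(\sgn(x_2)G_1(e))$.

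Being odd in $x_2$, $q_1$ is orthogonal to $1$, $\cos x_1$, $\sin x_1$ and $\cos x_2$. Moreover
\[
 \int_0^\pi q_1\,\partial_2e\,dx_2=-3\pi+\int_{\cos x_1-3}^{\cos x_1+3}G(s)\,ds=-\pi\cos x_1,
\]
which integrates to zero in $x_1$. This proves (iii).

Let $q_2=e^3-ce$ and $\gamma_2=c-3e^2$, with $c$ chosen so that $\la q_2,e\ra=0$. The mean of $q_2$ vanishes because $e$ changes sign under the shift by $(\pi,\pi)$. Properties (i) and (ii) are clear. Finally $\Pi(e^3)=\frac{57}4\cos x_1+\frac{99}4\cos x_2$ is not orthogonal to $e^\perp$.
\end{proof}

Let $g=M^{-1}q_1\in E^\perp$. This function is smooth and odd in $x_2$. Thus $\la q_2,g\ra=0$, while $c_g:=\la q_1,g\ra>0$.

Let $\calU\subseteq L_0^2$ be the open set of those $\omega$ for which
\[
 \Pi\omega=a_1\cos(x_1+Z_1)+a_2\cos(x_2+Z_2)\qquad\text{with }a_1,a_2>0,\ Z\in\T^2 .
\]
Every $\omega\in\calU$ has a unique decomposition
\begin{equation}\label{eq:coord}
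 \tilde\omega:=\omega(\cdot-Z)=Re+v,\qquad v=bg+w,\qquad w\perp e,\ \partial_1e,\ \partial_2e,\ q_1,
\end{equation}
in which $R=(a_1+3a_2)/10$ and $b=\la q_1,v\ra/c_g$. We regard $Z,R,b,v,w$ as functions of $\omega$, and we define
\begin{equation}\label{eq:Phi}
 m=\la q_2,w\ra=\la q_2,v\ra,\qquad
 \Phi=\tfrac12\big(\la Mw,w\ra+m^2\big)=\tfrac12\big(\la Mv,v\ra-c_gb^2+m^2\big).
\end{equation}
Since $\Pi w$ is a multiple of $e^\perp$, Lemma~\ref{lem:q}(iv) gives
\begin{equation}\label{eq:coercive}
 C^{-1}\|w\|^2\le\Phi\le C\|w\|^2 .
\end{equation}
For smooth $\omega$, a dot denotes the derivative of any such function in the direction $\mu(\omega)$.

\subsection{Calculations for the drift}
Fix $K\ge1$. We consider parameters $\rho,B$ and smooth $\omega\in\calU$ with
\begin{equation}\label{eq:regime}
 1\le B\le\rho^{1/3},\qquad\rho/K\le R\le K\rho,\qquad\|v\|\le KB .
\end{equation}
In the rest of this section constants, and the meaning of ``$\rho$ large'', depend only on $K$, $\nu$ and $f$. For $i\in\{1,2\}$ put
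\[
 A_1=-\frac bR,\quad A_2=\frac mR,\quad A_{i+2}=\frac bB\,A_i,\qquad
 N_i=\tfrac12\la\gamma_iw,w\ra,\quad N_{i+2}=B\la\gamma_ig,w\ra .
\]

\begin{lemma}\label{lem:drift}
Assume the setting in Section~\ref{set:stab}, assume \eqref{eq:regime} and let $\rho$ be large. Then
\begin{gather}
 |\dot Z-(b,0)|\le C(\|w\|+1),\qquad|\dot R|\le C\rho,\qquad|\dot b|+|\dot m|\le CB^2,\label{eq:slow}\\
 \dot\Phi\le-\frac\nu2\|\nabla v\|^2+CB^2+\sum_{k=1}^4A_k\dot N_k,\label{eq:Phidot}\\
 |N_k|\le CB^2,\qquad|\dot N_k|\le C\big(\rho B^2+B\|\nabla v\|^2\big)\qquad(1\le k\le4).\label{eq:N}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Introduce the divergence-free fields
\[
 V=(\partial_2Mv,-\partial_1Mv)-\dot Z,\qquad Y=(-\partial_2\Lambda v,\partial_1\Lambda v)-\dot Z .
\]
Since $M\tilde\omega=Mv$, differentiating \eqref{eq:coord} gives
\begin{equation}\label{eq:frame}
 \dot Re+\dot v=V\cdot\nabla\tilde\omega+\nu\Delta\tilde\omega+\phi(\cdot-Z).
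\end{equation}
From $\{v,v\}=0$ and $\{e,Mg\}=\partial_1e$ we get
\begin{equation}\label{eq:split}
 V\cdot\nabla\tilde\omega=R\,V\cdot\nabla e+Y\cdot\nabla v,\qquad
 V\cdot\nabla e=\{e,Mw\}-\big(\dot Z-(b,0)\big)\cdot\nabla e .
\end{equation}
For a fixed smooth function $\psi$, integration by parts shows that
\[
 |\la\psi,\{e,Mw\}\ra|\le C\|w\|,\qquad|\la\psi,Y\cdot\nabla v\ra|\le CB(B+|\dot Z|).
\]

Test \eqref{eq:frame} with $\partial_1e$ and $\partial_2e$. The left-hand side and the viscous term drop out, so that
\[
 R\,|\dot Z-(b,0)|\le C\big(R\|w\|+B(B+|\dot Z|)+1\big).
\]
For large $\rho$ this yields $|\dot Z|\le CB$ and then the first bound in \eqref{eq:slow}. Testing with $e$ gives $|\dot R+\nu R|\le CB^2$, which implies the second. It also shows that
\begin{equation}\label{eq:vdot}
 \dot v=R\,V\cdot\nabla e+Y\cdot\nabla v+\nu\Delta v+\phi_1\qquad\text{with }\|\phi_1\|\le CB^2 .
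\end{equation}

Next let $J_i=\la q_i,V\cdot\nabla\tilde\omega\ra=-\la V\cdot\nabla q_i,\tilde\omega\ra$. The second component $V_2=-\partial_1M\tilde\omega-\dot Z_2$ of $V$ is orthogonal to both $\tilde\omega$ and $e$. By Lemma~\ref{lem:q}(ii) we have $\la\gamma_ie,V\cdot\nabla e\ra=0$. Lemma~\ref{lem:q}(i) therefore gives
\begin{equation}\label{eq:J}
 J_i=\la\gamma_iv,V\cdot\nabla e\ra\qquad\text{and}\qquad\la q_i,V\cdot\nabla e\ra=-\la V\cdot\nabla q_i,e\ra=0 .
\end{equation}
By the second identity and \eqref{eq:split}, $J_i=\la q_i,Y\cdot\nabla v\ra$, so $|J_i|\le CB^2$. Testing \eqref{eq:frame} with $q_i$, which is orthogonal to $e$, we find
\[
 c_g\dot b=J_1+O(B),\qquad\dot m=J_2+O(B).
\]
This completes \eqref{eq:slow}.

We have $\la Mv,V\cdot\nabla\tilde\omega\ra=0$ and $\la Mv,\Delta\tilde\omega\ra=-\|\nabla v\|^2+\|v\|^2$. Hence \eqref{eq:Phi} and \eqref{eq:frame} give
\begin{equation}\label{eq:Phi1}
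 \dot\Phi\le-\nu\|\nabla v\|^2+CB^2-bJ_1+mJ_2 .
\end{equation}
The bound $CB^3$ for the last two terms would be too weak for our purpose. Instead we solve \eqref{eq:vdot} for $R\,V\cdot\nabla e$ and insert the result in the first identity of \eqref{eq:J}:
\begin{equation}\label{eq:RJ}
 RJ_i=\la\gamma_iv,\dot w\ra+\mathcal R_i=\dot N_i+\frac bB\dot N_{i+2}+\mathcal R_i,
\end{equation}
where $\mathcal R_i=\la\gamma_iv,\dot bg-Y\cdot\nabla v-\nu\Delta v-\phi_1\ra$. Since $\|Y\|_{L^4}\le CB$ and $\|v\|_{L^4}\le C\|\nabla v\|$,
\[
 |\mathcal R_i|\le C\big(B^3+B\|\nabla v\|^2\big).
\]
Thus $-bJ_1+mJ_2$ differs from $\sum_kA_k\dot N_k$ by at most $C(B^2/\rho)(B^2+\|\nabla v\|^2)$. As $B^2/\rho\le\rho^{-1/3}$, \eqref{eq:Phidot} follows from \eqref{eq:Phi1}.

The bound on $N_k$ is immediate. Testing \eqref{eq:vdot} with $\gamma_ig$ gives $|\dot N_{i+2}|\le C\rho B^2$, and \eqref{eq:RJ} then gives the bound on $\dot N_i$.
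\end{proof}

\subsection{A pathwise estimate for the remainder}

\begin{lemma}\label{lem:sum}
Let $A\in C([s_0,s_1])$, $N\in C^1([s_0,s_1])$ and $\rho,\alpha>0$. Assume that $|A_t-A_s|\le\alpha$ whenever $|t-s|\le1/\rho$. Then
\[
 \Big|\int_{s_0}^{s_1}A_tN_t'\,dt\Big|\le\big(2\sup|A|+\alpha\rho(s_1-s_0)\big)\sup|N|+\alpha\int_{s_0}^{s_1}|N_t'|\,dt .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Cut the interval at the points $s_0+j/\rho$ and replace $A$ on each piece by its value at the left end. The error is bounded by the last term. Summation by parts bounds what remains by the first term.
\end{proof}

\begin{prop}[Stability of the travelling pattern]\label{prop:stab}
Assume the settings in Sections~\ref{set:path} and~\ref{set:stab}, and assume that
\begin{equation}\label{eq:tangent}
 \sigma(\omega)\in\operatorname{span}\{e(\cdot+Z),\,g(\cdot+Z)\}\qquad\text{for all }\omega\in\calU .
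\end{equation}
Let $\omega_t$ be a smooth pathwise solution that lies in $\calU$ for $t\in[s_0,s_1]$. Then $Z$ and $w$ are $C^1$ along it, with derivatives $\dot Z$ and $\dot w$. Assume in addition that $\rho$ is large, that \eqref{eq:regime} holds on $[s_0,s_1]$, and that
\begin{equation}\label{eq:modulus}
 |b_t-b_s|\le K,\qquad|R_t-R_s|\le K\rho^{1/2}\qquad\text{for }s,t\in[s_0,s_1]\text{ with }|t-s|\le1/\rho .
\end{equation}
Then
\[
 \Phi(\omega_{s_1})\le\Phi(\omega_{s_0})+CB^2\big(s_1-s_0+B/\rho\big).
\]
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:stab}]
A displacement in the directions \eqref{eq:tangent} changes only $R$ and $b$. In particular $Z$ is constant along $\sigma$, so $\sigma'\sigma$ lies in the same span. Lemma~\ref{lem:local}(iii) now gives the first assertion. Hence $m$, $\Phi$ and the $N_k$ are also $C^1$, with the dotted derivatives.

By \eqref{eq:slow}, $m$ changes by at most $1$ in time $1/\rho$. With \eqref{eq:modulus} it follows that each $A_k$ changes by at most $C/\rho$ in that time. Also $|A_k|\le CB/\rho$. Lemma~\ref{lem:sum} and \eqref{eq:N} give
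\[
 \Big|\int_{s_0}^{s_1}A_k\dot N_k\,dt\Big|\le CB^2\big(s_1-s_0+B/\rho\big)+\frac{CB}\rho\int_{s_0}^{s_1}\|\nabla v\|^2\,dt .
\]
For large $\rho$ the last term is absorbed by the dissipation in \eqref{eq:Phidot}.
\end{proof}

\section{Blow-up for mean-zero velocities}\label{sec:blow}

\subsection{Setting}\label{set:blow}
Assume the setting in Section~\ref{set:stab}. Fix $\delta\in(0,\frac1{100}]$ with $\frac34+4\delta\le\theta$. For $\rho>0$ define
\begin{gather*}
 \tau(\rho)=\rho^{-1/2+4\delta},\qquad B(\rho)=\rho^{1/4+\delta},\qquad\ell(\rho)=B(\rho)\tau(\rho)=\rho^{-1/4+5\delta},\\
 D(\rho)=\rho^\delta\ell(\rho),\qquad\Theta(\rho)=\frac{D(\rho)}{B(\rho)}=\rho^{-1/2+5\delta},\qquad h(\rho)=\frac{\rho^{3/4-5\delta}}{3/4-5\delta}.
\end{gather*}
At amplitude $\rho$, the pattern will move with speed of order $B$ between walls at $\pm D$ of thickness $\ell$. A flight lasts a time of order $\Theta$ and a reflection a time of order $\tau$.

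Choose smooth functions $F,\chi_1,\chi_2\colon\R\to[0,1]$ as follows. The function $F$ vanishes outside $(\frac12,\frac32)$ and $F(1)=1$. The function $\chi_1$ equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. The function $\chi_2$ vanishes outside $(1,5)$ and equals $1$ on $[2,4]$. Let $R_*$ be large. For $\omega\in\calU$ take $Z_1\in(-\pi,\pi]$ and set
\begin{equation}\label{eq:sigma}
 \sigma(\omega)=\chi_1\Big(\frac R{R_*}\Big)\chi_2\Big(\frac{a_2}{a_1}\Big)F\Big(\frac{|Z_1|-D(R)}{\ell(R)}\Big)\Big[R^{3/4+4\delta}e-\sgn(Z_1)R^{1/2-\delta}g\Big](\cdot+Z).
\end{equation}
Outside $\calU$ set $\sigma=0$. As $\sigma$ depends only on $\Pi\omega$, this defines it on all of $\HH$.

\begin{lemma}\label{lem:sigma}
If $R_*$ is large enough, then $\sigma$ satisfies (a)--(c) of Theorem~\ref{thm:main}. Its flow preserves $Z$, $w$ and $h(R)+\sgn(Z_1)b$. The derivatives of $R$ and of $b$ in the direction $\sigma'\sigma$ are $O(R^{1/2+9\delta})$ and $O(R^{1/4+4\delta})$ respectively.
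\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sigma}]
On the support of $\sigma$ we have $R\ge R_*$ and $D(R)<|Z_1|<1$, and $a_1,a_2$ are comparable to $R$. So $\sigma$ is a smooth function of $\Pi\omega$. On the support, the gradient of $Z$ with respect to $\Pi\omega$ is $O(1/R)$. The gradient of the argument of $F$ is therefore $O(R^{-3/4-5\delta}+R^{\delta-1})$. It follows that, in every Sobolev norm, $\sigma=O(R^{3/4+4\delta})$ and $\sigma'=O(R^{-\delta})$, uniformly in $R_*$. This gives (a)--(c).

The invariance follows from $h'(R)R^{3/4+4\delta}=R^{1/2-\delta}$. Differentiation along $\sigma$ leaves $Z$ fixed. It thus multiplies the bounds on the two scalar coefficients in \eqref{eq:sigma} by $O(R^{3/4+4\delta}R^{\delta-1})$, which proves the last claim.
\end{proof}

We fix such an $R_*$. Let $\nu$ and $f$ be given, let $\rho_0$ be large, and define $\rho_n$ by
\[
 h(\rho_{n+1})=h(\rho_n)+\tfrac32B(\rho_n).
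\]
We write $\tau_n=\tau(\rho_n)$, and likewise $B_n,\ell_n,D_n,\Theta_n$. In this section $o(1)$ denotes a quantity that tends to zero as $\rho_0\to\infty$, uniformly in $n$ and in all paths and solutions under consideration. For example,
\begin{equation}\label{eq:rho}
 \rho_{n+1}-\rho_n=\big(\tfrac32+o(1)\big)\rho_n^{1/2+6\delta}.
\end{equation}

Let $I$ be a compact interval and $\varsigma=(-1)^n$. A continuous map $I\ni s\mapsto\omega^s\in\calU$ is an \emph{$n$-family} if all its members satisfy
\begin{enumerate}[(F1)]
\item $h(\rho_n)\le h(R)\le3h(\rho_n)$,
\item $0\le\varsigma Z_1+D(R)\le5\ell_n$,
\item $\Phi\le B_n^2\rho_n^{-\delta/2}$,
\item $\varsigma b\in[B_n,2B_n]$, and every value in this interval is attained on $I$.
\end{enumerate}
Condition (F1) implies
\begin{equation}\label{eq:Rrange}
 \rho_n\le R\le5\rho_n,\qquad3^{-1/3}D_n\le D(R)\le D_n .
\end{equation}

For $\eps_0\in(0,\frac1{10})$ let $\Gamma\in C([-2,2])$ be equal to $0$ on $[-2,0]$, equal to $5$ on $[\eps_0,2]$, and affine in between. A time $\bar t$ is \emph{$n$-good} if
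\begin{equation}\label{eq:good}
 \hat W_r:=\tau_n^{-1/2}\big(W_{\bar t+r\tau_n}-W_{\bar t-2\tau_n}\big)\qquad\text{satisfies}\qquad\sup_{|r|\le2}|\hat W_r-\Gamma(r)|\le\eps_0 .
\end{equation}

\subsection{One flight and one reflection}
The next proposition is deterministic.

\begin{prop}[Induction step]\label{prop:step}
Assume the setting in Section~\ref{set:blow}. There is $\eps_0$, depending only on $F$, such that the following holds if $\rho_0$ is large. Let $(\omega^s)_{s\in I}$ be pathwise solutions whose initial values are smooth and depend continuously on $s$. Assume that they exist at a time $t_n$ and form an $n$-family there. Assume that $\bar t\in[t_n+1.1\,\Theta_n,\,t_n+1.3\,\Theta_n]$ is $n$-good, put $t_{n+1}=\bar t+2\tau_n$, and assume that
\begin{equation}\label{eq:holder}
 |W_t-W_{t'}|\le\rho_n^{-1/2+\delta}\qquad\text{for }t,t'\in[t_n,t_{n+1}]\text{ with }|t-t'|\le1/\rho_n .
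\end{equation}
Then there is a compact interval $I'\subseteq I$ such that the solutions $(\omega^s)_{s\in I'}$ exist at time $t_{n+1}$, form an $(n+1)$-family there, and satisfy $R\ge\rho_n/2$ on $[t_n,t_{n+1}]$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Let $K_0=21\exp(144\sup|F'|)$ and define the tube
\[
 \calT=\big\{\omega\in\calU\colon\ \rho_n/2<R<6\rho_n,\ \ |b|<(K_0+1)B_n,\ \ \Phi<2B_n^2\rho_n^{-\delta/2}\big\}.
\]
In $\calT$ we have $\|w\|=o(B_n)$ by \eqref{eq:coercive}. Hence $a_2/a_1=3+o(1)$, the cut-offs $\chi_1,\chi_2$ equal $1$, and \eqref{eq:regime} holds with $(\rho,B)=(\rho_n,B_n)$ and a fixed $K$. By Lemma~\ref{lem:local}(i) a solution cannot cease to exist while it is in $\calT$. Lemmas~\ref{lem:drift} and~\ref{lem:sigma} show that in $\calT$ the derivatives in the direction $\mu^\circ$ satisfy
\begin{equation}\label{eq:rates}
 \partial_{\mu^\circ}Z_1=b+o(B_n),\qquad\partial_{\mu^\circ}R=O(\rho_n),\qquad\partial_{\mu^\circ}b=O(B_n^2).
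\end{equation}

\emph{Step 1: the flight.} Follow a solution from time $t_n$ for as long as it is in $\calT$, $|Z_1|<D(R)+\ell(R)/2$ and $t\le t_n+3\Theta_n$. Then $\sigma$ vanishes near the solution, so \eqref{eq:rates} gives its time derivatives. Consequently $R$ changes by $o(\rho_n)$, and
\begin{equation}\label{eq:flight}
 b_t-b_{t_n}=O(B_n^2\Theta_n)=o(B_n),\qquad h(R_t)-h(R_{t_n})=O(\rho_n^{1/4})=o(B_n).
\end{equation}
Condition \eqref{eq:modulus} holds. By Proposition~\ref{prop:stab}, $\Phi$ grows by at most $CB_n^2\Theta_n=o(B_n^2\rho_n^{-\delta/2})$. So the solution does not reach the boundary of $\calT$.

The derivative of $D(R)$ is $O(D_n)$. Hence both functions $\varsigma Z_1\pm D(R)$ increase at the rate $\varsigma b_{t_n}+o(B_n)$. By (F2) the solution satisfies $|Z_1|\le D(R)$ until the first time $t^*(s)$ at which $\varsigma Z_1=D(R)$, and
\[
 t^*(s)-t_n=(2+o(1))\,\frac{D(R_{t_n})}{\varsigma b_{t_n}} .
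\]
The crossing is transversal, so $t^*$ is continuous by Lemma~\ref{lem:local}(ii). By \eqref{eq:Rrange}, $t^*-t_n\le1.05\,\Theta_n$ where $\varsigma b_{t_n}=2B_n$, and $t^*-t_n\ge1.35\,\Theta_n$ where $\varsigma b_{t_n}=B_n$. Since $\tau_n=o(\Theta_n)$, there is a compact interval $I_1\subseteq I$ with
\[
 t^*(I_1)=[\bar t-2\tau_n,\bar t\,].
\]

\emph{Step 2: equations for the reflection.} Let $s\in I_1$ and let $R^\circ$ be the value of $R$ at time $\bar t-2\tau_n$. Define
\[
 y=\frac{h(R)-h(R^\circ)}{B_n},\qquad\beta=\frac{\varsigma b}{B_n},\qquad z=\frac{\varsigma Z_1-D(R^\circ)}{\ell(R^\circ)},
\]
and write $y_r,\beta_r,z_r$ for the values at time $\bar t+r\tau_n$, $|r|\le2$. Put
\[
 \lambda_1=(R^\circ/\rho_n)^{1/2-\delta}\in[1-o(1),3],\qquad\lambda_2=\ell_n/\ell(R^\circ)\in[1-o(1),2].
\]
By Step 1, $y_{-2}=0$, $1-o(1)\le\beta_{-2}\le2+o(1)$ and $-9\le z_{-2}\le0$.

We first work up to the exit time from $\calT$. By \eqref{eq:rates}, the derivatives of $y$, $\beta$ and $z$ in the direction $\tau_n\mu^\circ$ are $O(\rho_n^{-2\delta})$, $O(\ell_n)$ and $\lambda_2\beta+o(1)$. The flow of $\sigma$ preserves $z$, so $z$ is $C^1$ and stays bounded. In particular $\sgn Z_1=\varsigma$, and the flow also preserves $y+\beta$. Lemma~\ref{lem:local}(iii) gives
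\begin{equation}\label{eq:zb}
 \frac{dz_r}{dr}=\lambda_2\beta_r+o(1),\qquad\frac d{dr}(y_r+\beta_r)=o(1).
\end{equation}
So $y$ stays bounded as well.

Since $B_n=\tau_n^{1/2}\rho_n^{1/2-\delta}$, the field $\tau_n^{1/2}\sigma$ moves $y$ with speed
\[
 \hat F(y,z)=\Big(\frac R{\rho_n}\Big)^{1/2-\delta}F\Big(\frac{\ell(R^\circ)z+D(R^\circ)-D(R)}{\ell(R)}\Big),\qquad R=h^{-1}\big(h(R^\circ)+B_ny\big).
\]
For bounded $y$ we have $\partial_y\log R=O(\rho_n^{-1/2+6\delta})$. Hence
\begin{equation}\label{eq:wall}
 R=(1+o(1))R^\circ,\qquad\partial_yD(R)=o(\ell_n),
\end{equation}
and $\hat F(y,z)=\lambda_1F(z)+o(1)$ in $C^1$ on bounded sets. Let $\psi(a,y,z)$ be the solution of $\partial_a\psi=\hat F(\psi,z)$ with $\psi(0,y,z)=y$. Then
\begin{equation}\label{eq:psi}
 \psi(a,y,z)=y+\lambda_1aF(z)+o(1)\qquad\text{in $C^1$ on bounded sets.}
\end{equation}
By \eqref{eq:wall} the cut-offs remain equal to $1$ along these pieces of orbits of $\sigma$.

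Apply Lemma~\ref{lem:local}(iii) with $c=W_{\bar t-2\tau_n}$. It shows that $\hat y_r=\psi(-\hat W_r,y_r,z_r)$ is $C^1$, and that its derivative is the derivative of $\psi(a,y,z)$ in the direction $\tau_n\mu^\circ$, taken at $a=-\hat W_r$. By \eqref{eq:psi}, and since $|\hat W|\le6$,
\[
 \frac{d\hat y_r}{dr}=-\lambda_1\hat W_rF'(z_r)\frac{dz_r}{dr}+o(1).
\]
As $y_r=\psi(\hat W_r,\hat y_r,z_r)$ and $\hat y_{-2}=0$, we obtain from \eqref{eq:zb} that
\begin{equation}\label{eq:kick}
 \beta_r=\beta_{-2}-\lambda_1F(z_r)\hat W_r+\lambda_1\int_{-2}^r\hat W_aF'(z_a)\,\frac{dz_a}{da}\,da+o(1).
\end{equation}

We now check that the solution does not leave $\calT$. From \eqref{eq:zb} and \eqref{eq:kick},
\[
 |\beta_r|\le21+36\sup|F'|\int_{-2}^r|\beta_a|\,da,
\]
so $|\beta_r|\le K_0$ by Gronwall's lemma. The functions $\hat y$, $z$ and $y+\beta$ have bounded derivatives. By \eqref{eq:holder}, in a time $1/\rho_n$ the quantities $B_ny$ and $b$ therefore change by at most
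\[
 CB_n\big(\tau_n^{-1/2}\rho_n^{-1/2+\delta}+(\rho_n\tau_n)^{-1}\big)\le C,
\]
and $R$ changes by at most $C/h'(\rho_n)\le C\rho_n^{1/2}$. This is \eqref{eq:modulus}. Proposition~\ref{prop:stab} and Step 1 give
\begin{equation}\label{eq:Phicycle}
 \Phi\le\Phi(\omega^s_{t_n})+CB_n^2\Theta_n .
\end{equation}
These bounds and \eqref{eq:wall} keep the solution away from the boundary of $\calT$. So it exists, and all estimates of this step hold, up to time $t_{n+1}$.

\emph{Step 3: selection.} Insert \eqref{eq:good} in \eqref{eq:kick}. For $r\ge\eps_0$ the integral equals $5F(z_r)-5F(z_0)+O(\eps_0)$, and for $r\le0$ it is $O(\eps_0)$. The constants depend only on $F$, because $|dz_r/dr|\le2K_0+1$. We fix $\eps_0$ so small that, for large $\rho_0$,
\begin{equation}\label{eq:three}
\begin{aligned}
 |\beta_r-\beta_{-2}|&\le0.01&&\text{for }-2\le r\le0,\\
 |z_r-z_0|&\le0.01&&\text{for }0\le r\le\eps_0,\\
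 |\beta_r-\beta_{-2}+5\lambda_1F(z_0)|&\le0.01&&\text{for }\eps_0\le r\le2 .
\end{aligned}
\end{equation}

If $t^*(s)=\bar t$, then $z_0=o(1)$ by \eqref{eq:wall}. If $t^*(s)=\bar t-2\tau_n$, then $z_{-2}=0$, and \eqref{eq:zb} and \eqref{eq:three} give $z_0>1$. Since $z_0$ is continuous in $s$, it maps some compact interval $I_2\subseteq I_1$ onto $[\frac12,1]$. By \eqref{eq:three}, $-\beta_2<0$ where $z_0=\frac12$, and $-\beta_2>2.9$ where $z_0=1$. Since $B_{n+1}=(1+o(1))B_n$, there is a compact interval $I'\subseteq I_2$ which $-\varsigma b_{t_{n+1}}$ maps onto $[B_{n+1},2B_{n+1}]$. This is (F4) for $n+1$.

Let $s\in I'$. For $r\in[\eps_0,2]$ we have $0.9\le-\beta_r\le2.1$ by \eqref{eq:three}. With \eqref{eq:zb} this gives $z_2\le-\frac12$ and $\ell(R^\circ)z_2\ge-4.5\,\ell_n$. At time $t_{n+1}$, \eqref{eq:wall} gives
\[
 -\varsigma Z_1+D(R)=-\ell(R^\circ)z_2+o(\ell_n),
\]
and (F2) for $n+1$ follows. By \eqref{eq:flight} and \eqref{eq:zb},
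\[
 h(R_{t_{n+1}})-h(R_{t_n})=B_n\big(\beta_{-2}-\beta_2+o(1)\big)\in\big[\tfrac32B_n,\tfrac92B_n\big],
\]
which yields (F1). Finally, the bound in (F3) is $\rho_n^{1/2+3\delta/2}$. By \eqref{eq:rho} it increases from $n$ to $n+1$ by at least $\frac12\rho_n^{15\delta/2}$. This exceeds the increase $CB_n^2\Theta_n=C\rho_n^{7\delta}$ allowed by \eqref{eq:Phicycle}, so (F3) holds too.
\end{proof}

\subsection{Construction of an exploding solution}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma$ be given by \eqref{eq:sigma}. It does not depend on $\nu$ or $f$, and it satisfies (a)--(c) by Lemma~\ref{lem:sigma}. Let $J$ consist of the mean-zero velocity fields with vorticities
\[
 \omega_0^s(x)=(\rho_0e+sB_0g)(x_1-D_0,x_2),\qquad s\in[1,2].
\]
These form a $0$-family.

Put $t_0=0$. Given $t_n$, consider the candidate times
\[
 t_n+1.1\,\Theta_n+4j\tau_n,\qquad j\in\mathbb Z,\quad0\le j\le\rho_n^\delta/20 .
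\]
Let $\bar t$ be the first $n$-good candidate, or the last candidate if none is good, and set $t_{n+1}=\bar t+2\tau_n$. Each $t_n$ is a stopping time with finitely many values. The windows in \eqref{eq:good} that belong to the candidates lie after $t_n$ and do not overlap. Given $\mathcal F_{t_n}$, the candidates are therefore $n$-good independently, with a probability $p_0>0$ that depends only on $\eps_0$. Since $\rho_n\ge\rho_0+n$, the probability that some step has no good candidate is at most
\[
 \sum_{n\ge0}(1-p_0)^{(\rho_0+n)^\delta/20}=o(1).
\]
By \eqref{eq:rho},
\[
 t_\infty:=\lim_nt_n\le2\sum_n\Theta_n\le C\sum_n\rho_n^{-1-\delta}(\rho_{n+1}-\rho_n)\le C\rho_0^{-\delta}.
\]
Also, with probability $1-o(1)$,
\begin{equation}\label{eq:Wh}
 |W_t-W_{t'}|\le|t-t'|^{1/2-\delta}\qquad\text{for all }t,t'\in[0,1]\text{ with }|t-t'|\le1/\rho_0 .
\end{equation}
Let $\mathcal G$ be the event that every step has a good candidate and that \eqref{eq:Wh} holds. Fix $\rho_0$ so large that Proposition~\ref{prop:step} applies, $\P[\mathcal G]\ge1-\eta$ and $t_\infty<\min\{T,1\}$.

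On $\mathcal G$, Proposition~\ref{prop:step} yields a decreasing sequence of nonempty compact subintervals of $[1,2]$. Let $s$ be a point of their intersection. The corresponding pathwise solution exists on $[0,t_\infty)$ and satisfies $R\ge\rho_n/2$ on $[t_n,t_{n+1}]$. Since $\|u\|\ge\|\Pi\omega\|\ge R\|e\|$, its energy tends to infinity as $t\nearrow t_\infty$. This proves (i).

For (ii) we use Lemma~\ref{lem:fixed} with $\mathcal V=\HH_0^1$ and
\[
 O_n=\big\{\omega\colon\|\Pi\omega\|>n,\ \|\omega-\Pi\omega\|<\|\Pi\omega\|^{1/2}\big\}.
\]
At time $t_k$ the exploding solution satisfies $\|\omega-\Pi\omega\|\le CB_k$, so it visits every $O_n$. It remains to check \eqref{eq:noreturn}.

Let $\xi\in O_n$ be smooth, let $a=\|\Pi\xi\|$, and let $\omega_t$ be the vorticity of $u_t=u_t^\xi$. The nonlinearity conserves both $\|u\|^2$ and $\|\omega\|^2$. It\^o's formula for $\|\omega_t\|^2$ is justified by Lemma~\ref{lem:local} and localisation. Together with the Burkholder--Davis--Gundy inequality and Gronwall's lemma it gives $T^*(\xi)=\infty$ almost surely and
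\[
 \E\Big[\sup_{t\le T}\|\omega_t\|^2\Big]\le Ca^2 .
\]
Let $X_t=\la M\omega_t,\omega_t\ra=\|\omega_t\|^2-\|u_t\|^2\ge0$. We have $X_0\le a$ and $\la M\omega,\Delta\omega\ra\le0$. So It\^o's formula and (b) give $\E[X_t]\le Ca^{2\theta}$ for $t\le T$. Finally,
\[
 d\|u_t\|^2=\big(-2\nu\|u_t\|^2-2\nu X_t+2\la u_t,f\ra+\|\sigma(u_t)\|^2\big)\,dt+2\la u_t,\sigma(u_t)\ra\,dW_t,
\]
and therefore
\[
 \E\Big[\sup_{t\le T}\big|\exp(2\nu t)\|u_t\|^2-\|\xi\|^2\big|\Big]\le Ca^{1+\theta}.
\]
Thus $\inf_{t\le T}\|u_t\|^2\ge\frac12\exp(-2\nu T)a^2$ outside an event of probability at most $Ca^{\theta-1}$. Since $a>n$ and $\theta<1$, \eqref{eq:noreturn} holds. This completes the proof.
\end{proof}

\section{An example with linear noise}

\subsection{Setting}\label{set:lin}
This section is independent of Sections~\ref{sec:stab} and~\ref{sec:blow} and does not use their notation. Let $f=0$ and let $\sigma$ be given by \eqref{eq:linsigma}. The space $\mathcal V$ of fields
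\[
 u=(c,\ y\cos x_1+a\sin x_1),\qquad(c,y,a)\in\R^3,
\]
is invariant. Writing $W$ in place of $\kappa W$, equation \eqref{eq:SNS} on $\mathcal V$ reads
\begin{equation}\label{eq:3d}
 dc=a\,dW,\qquad dy=-(ca+\nu y)\,dt+a\,dW,\qquad da=(cy-\nu a)\,dt .
\end{equation}
Here $S_r=I+r\sigma$, and \eqref{eq:DS} is an ordinary differential equation for $(c-aW,y-aW,a)$. Along a pathwise solution $a$ and $p:=y-c$ are $C^1$, and
\begin{equation}\label{eq:c}
 c_t-c_s=a_s(W_t-W_s)+\int_s^t(W_t-W_r)\,a_r'\,dr .
\end{equation}
For $\calE=p^2+(a+\nu)^2$ a direct calculation gives $\calE'=2c^2(a+\nu)-2\nu\big(p^2+a(a+\nu)\big)$. Thus, while $a\ge0$,
\begin{equation}\label{eq:E}
 2c^2(a+\nu)-2\nu\calE\le\calE'\le2c^2(a+\nu).
\end{equation}

Let $\epsilon=\frac1{1000}$. Almost surely there is $h_0>0$ such that every interval $I\subseteq[0,1]$ of length $h\le h_0$ has the following two properties.
\begin{enumerate}[(W1)]
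\item $|W_t-W_s|\le h^{1/2-\epsilon}$ for all $s,t\in I$.
\item For either sign there are $s<t$ in $I$ with $\pm(W_t-W_s)\ge h^{1/2+\epsilon}$.
\end{enumerate}
Property (W1) is H\"older continuity. For (W2), note that a dyadic interval of length $2^{-k}$ contains $\lfloor2^{\epsilon k}\rfloor$ non-overlapping intervals of length $2^{-(1+\epsilon)k}$. On each of them the increment of $\pm W$ exceeds $2^{-(1+\epsilon)k/2}$ with a fixed positive probability. The Borel--Cantelli lemma gives (W2), since $I$ contains a dyadic interval of length at least $h/4$.

\subsection{Solutions that stay positive gain energy}

\begin{lemma}\label{lem:gain}
Assume the setting in Section~\ref{set:lin}. There is $R_1$, depending only on $\nu$ and $h_0$, with the following property. Let a pathwise solution satisfy $R:=\calE(t_0)^{1/2}\ge R_1$. If it exists and has $a>0$ on $I=[t_0,t_0+R^{-3/5}]\subseteq[0,1]$, then
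\[
 \calE(t_0+R^{-3/5})\ge R^2+R^{3/2}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
Here $o(1)$ refers to $R\to\infty$. By \eqref{eq:E} it suffices to show that $\int_Ic^2(a+\nu)\,dt\ge R^{3/2}$. Suppose that this is false. Then $\calE=(1+o(1))R^2$ on $I$ by \eqref{eq:E}, so $a\le2R$ and $|p|\le2R$.

\emph{Step 1: $|c|\le7R^{0.7}$ and $|a'|\le CR^{1.7}$ on $I$.} Let $I'\subseteq I$ be an interval of length $R^{-0.7}$, and let $\tilde W$ be the increment of $W$ from its left end. Then $|\tilde W|\le R^{-0.34}$ by (W1). The function $k=y/a-\tilde W$ is $C^1$, and
\[
 k'=-c\big(1+(k+\tilde W)^2\big).
\]
So $(\arctan k)'$ is $-c$ times a factor that is at least $\frac12$. Since $\arctan k$ varies by less than $\pi$, there is a point of $I'$ with $|c|\le2\pi R^{0.7}$. As long as $|c|\le7R^{0.7}$ we have $|a'|\le CR^{1.7}$, and by \eqref{eq:c} the function $c$ then moves by at most $CR^{0.66}$ within $I'$. The claim follows by continuity.

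\emph{Step 2: $a<R/2$ on $I$.} Otherwise, by Step 1, $a\ge R/3$ on an interval $I'\subseteq I$ of length $h=R^{-0.71}$. On $I'$ the integral in \eqref{eq:c} is at most $CR^{0.99}h^{1/2-\epsilon}=o(Rh^{1/2+\epsilon})$ in absolute value. By (W2) there is thus a point of $I'$ with $|c|\ge Rh^{1/2+\epsilon}/8$. By (W1) and \eqref{eq:c} we have $|c_t-c_s|\le3R|t-s|^{1/2-\epsilon}$ on $I'$. Hence $|c|\ge Rh^{1/2+\epsilon}/16$ on a subinterval of length $h^{1+5\epsilon}$. This gives
\[
 \int_Ic^2a\,dt\ge C^{-1}R^3h^{2+7\epsilon}\ge R^{1.57},
\]
contrary to our supposition.

\emph{Step 3: contradiction.} By Steps 1 and 2, $|p|\ge0.8R$ and $|y|\ge R/2$ on $I$. The system \eqref{eq:3d} is invariant under $(c,y,W)\mapsto(-c,-y,-W)$, so we may assume that $y\ge R/2$. The continuous function $r=c/a$ solves the Riccati equation
\begin{equation}\label{eq:ric}
 dr=dW-(yr^2-\nu r)\,dt .
\end{equation}
We claim that $|r|\le R^{-0.33}$ on the middle third of $I$. Suppose that this fails at $t_1$, and put $k=r-(W-W_{t_1})$. For $|t-t_1|\le R^{-2/3}$ we have $|W_t-W_{t_1}|\le\frac12R^{-0.33}$ by (W1). For such $t$, \eqref{eq:ric} gives
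\[
 k'\le-Rk^2/16\qquad\text{whenever }|k|\ge R^{-0.33}.
\]
So $k$ becomes infinite within a time $16R^{-0.67}<R^{-2/3}$ of $t_1$, forwards if $k(t_1)<0$ and backwards if $k(t_1)>0$. This is impossible, and the claim follows.

On the other hand, $yr^2-\nu r\ge-\nu^2/R$. By (W2) and \eqref{eq:ric} there are $s<t$ in the middle third of $I$ with
\[
 r_t-r_s\le-\big(R^{-3/5}/3\big)^{1/2+\epsilon}+\nu^2/R\le-R^{-0.31}.
\]
This contradicts the claim.
\end{proof}

\subsection{A shooting argument}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
For $R_0>0$ let $J$ be the arc
\[
 (c,y,a)=(-\cos\varphi,\ R_0\cos\varphi,\ R_0\sin\varphi),\qquad\varphi\in[0,\pi].
\]
The sets $\{a=y=0\}$ and $\{a=c=0\}$ are invariant, forwards and backwards in time, and do not meet $J$. Along a solution starting in $J$ we therefore have $a'=cy\ne0$ at every zero of $a$.

Let $J_+$ and $J_-$ be the sets of $\varphi$ for which $a$ has a zero during the lifetime and, at the first zero, $y$ is positive and negative respectively. At the first zero $a'<0$. This includes $\varphi\in\{0,\pi\}$, where the zero is at time $0$ and $a'=-R_0$. By continuous dependence $J_+$ and $J_-$ are open in $[0,\pi]$. They are disjoint, $0\in J_+$ and $\pi\in J_-$. Since $[0,\pi]$ is connected, some $\varphi$ lies in neither set. The corresponding solution has $a>0$ throughout its lifetime, and $\calE(0)\ge R_0^2$.

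Work on the event $\mathcal G=\{R_1\le R_0\}$. Put $t_0=0$ and $t_{k+1}=t_k+\calE(t_k)^{-3/10}$. As long as $t_{k+1}$ is less than both $1$ and the lifetime, Lemma~\ref{lem:gain} gives
\[
 \calE(t_{k+1})\ge\calE(t_k)+\calE(t_k)^{3/4}.
\]
At most $1+2^{j/4}$ of the numbers $\calE(t_k)$ lie in $[2^j,2^{j+1})$. Hence all the times $t_k$ are at most $CR_0^{-1/10}$, with an absolute constant $C$. Choose $R_0$ so large that this bound is less than $\min\{T,1\}$ and that $\P[\mathcal G]\ge1-\eta$. Either some $t_k$ reaches the lifetime, or $\calE(t_k)\to\infty$. In both cases the lifetime is less than $T$. A solution of an ordinary differential equation in $\R^3$ with finite lifetime tends to infinity, so (i) holds.

By \eqref{eq:3d} and It\^o's formula, $\log(c^2+y^2+a^2)$ has bounded drift and bounded diffusion coefficient. Therefore \eqref{eq:noreturn} holds for $O_n=\{\xi\in\mathcal V\colon\|\xi\|>n\}$, and Lemma~\ref{lem:fixed} gives (ii).
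\end{proof}

\end{document}
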